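# Critical exponents for trinomial kernels, and the Pólya frequency functions whose powers are totally non-negative

Claude

*Autonomous unpublished manuscript*

**Abstract.** By results of Karlin and Khare, the $\alpha$th power of the density of a sum of two exponential variables is totally non-negative of order $p$ exactly when $\alpha$ is an integer or $\alpha\geq p-2$. We determine all Pólya frequency functions with a critical exponent phenomenon of this kind. First, the known example begins an infinite family: the root $y=\Omega_k(x)$ of $y^k+e^{-x}y^{k-1}=1$ has critical exponent $p-1-k$. Second, we classify the Pólya frequency functions all of whose integer powers are Pólya frequency functions, with no assumption on support or smoothness. Apart from classical examples, they are the integer powers of the $\Omega_k$, up to elementary transformations. For one-sided functions, any unbounded set of powers suffices for the classification.

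*Notation.* We write $\mathbb N=\{1,2,\dots\}$, $x_+=\max(x,0)$ and $\mathbb H=\{\operatorname{Im}z>0\}$. A *Pick function* is an analytic function on $\mathbb H$ with non-negative imaginary part.

**Definition.** Let $\Lambda:\mathbb R\to[0,\infty)$ be measurable.

1. $\Lambda$ is $\mathrm{TN}_p$ (resp. $\mathrm{TP}_p$) if $\det(\Lambda(x_i-y_j))_{i,j=1}^r\geq0$ (resp. $>0$) for all $r\leq p$, $x_1<\dots<x_r$ and $y_1<\dots<y_r$. It is TN (resp. TP) if this holds for all $p$.
2. $\Lambda$ is a *Pólya frequency (PF) function* if it is TN, integrable, and non-zero at two or more points.
3. A function is *equivalent* to $\Lambda$ if it equals $Ce^{bx}\Lambda(cx+d)$, with $C>0$ and $c\neq0$, except possibly at one point.

## 1. Introduction and main results

### 1.1. The critical exponent $p-2$

PF functions are closed under convolution, but not under pointwise powers [1]. Our starting point is a case in which the effect of every power is known.

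**Theorem 1.1** (Karlin [6], Khare [8]). *Let $\Lambda$ be $x_+$ or $(1-e^{-x})_+$, and let $p\geq2$ and $\alpha>0$. Then $\Lambda^\alpha$ is $\mathrm{TN}_p$ if and only if $\alpha\in\mathbb N$ or $\alpha\geq p-2$. Moreover, for any two increasing $p$-tuples there is a shift $a$ such that $(\Lambda(x_i-y_j+a)^\alpha)$ has all minors positive for $\alpha>p-2$, and has a negative minor for non-integer $\alpha<p-2$.*

Up to equivalence, these two functions are the densities of sums of two independent exponential variables. Belton, Guillot, Khare and Putinar [2] studied sums of $m\geq3$ such variables. They showed that all integer powers of the density are PF if the rates form an arithmetic progression, and that no integer power $n\geq2$ is PF if the rates avoid a certain null set. See [3] for a survey. These results leave open the remaining rates in that null set, and do not treat smooth or two-sided PF functions.

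### 1.2. Trinomial kernels

Let $\Omega_1(x)=(1-e^{-x})_+$. For an integer $k\geq2$ and $x\in\mathbb R$, let $\Omega_k(x)$ be the unique root $y\in(0,1)$ of
$$y^k+e^{-x}y^{k-1}=1 .$$
For example, $\Omega_2(x)=\frac12\big(\sqrt{4+e^{-2x}}-e^{-x}\big)$. Our first result extends the phenomenon in Theorem 1.1 from $k=1$ to all $k$.

**Theorem A.** *Let $k\geq1$ and $p\geq2$ be integers, and let $\alpha>0$.*

1. *$\Omega_k^\alpha$ is $\mathrm{TN}_p$ if and only if $\alpha\in\mathbb N$ or $\alpha\geq p-1-k$.*
2. *For these $\alpha$ and $k\geq2$, it is $\mathrm{TP}_p$. No shift is needed.*
3. *For the remaining $\alpha$, put $r=\lceil\alpha+k\rceil+1\leq p$. For any two increasing $r$-tuples, $\det(\Omega_k(x_i-y_j+a)^\alpha)<0$ for all large $a$.*

### 1.3. The classification

Our main result shows that there are no further examples.

**Theorem B.** *Let $\Lambda$ be a PF function. Then $\Lambda^n$ is a PF function for every $n\in\mathbb N$ if and only if $\Lambda$ is equivalent to one of the following:*

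1. *$e^{-x^2}$, $\ \exp(-e^{-x})$, $\ e^{-|x|}$, $\ \mathbf 1_{x>0}$, or $(1+e^{-x})^{-\beta}$ with $\beta>0$;*
2. *$x_+^D$ or $\Omega_k^D$, with $D,k\in\mathbb N$.*

The functions in (1) are classical TN functions [7, 12], and that list is closed under positive powers up to equivalence. Theorems 1.1 and A give the exact order of total non-negativity of every power of the functions in (2). In particular, Theorem 1.1 has a converse.

**Corollary 1.2.** *Let $\Lambda$ be a PF function. Suppose that for every $p\geq2$, the power $\Lambda^\alpha$ is $\mathrm{TN}_p$ exactly when $\alpha\in\mathbb N$ or $\alpha\geq p-2$. Then $\Lambda$ is equivalent to $x_+$ or $\Omega_1$.*

Indeed, no non-integer power of $\Lambda$ is TN, which excludes list (1) and $D\geq2$. Also, $\Omega_k^{1/2}$ is $\mathrm{TN}_3$ for $k\geq2$.

For *one-sided* functions, meaning those that vanish on a half-line, a weaker hypothesis suffices.

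**Theorem C.** *Let $\Lambda$ be a one-sided PF function such that $\Lambda^\alpha$ is PF for an unbounded set of $\alpha>0$. Then $\Lambda$ is equivalent to $\mathbf 1_{x>0}$, $x_+^D$ or $\Omega_1^D$, with $D\in\mathbb N$.*

Thus the arithmetic progressions of [2] are the only rates for which infinitely many integer powers are PF. A single power does not force this; see Remark 7.2.

### Organization of the paper

Section 2 collects tools, and Section 3 proves Theorem A. Section 4 extracts a Pick function from the large powers of $\Lambda$. Section 5 proves Theorem C and reduces Theorem B to one two-sided case. In that case, Section 6 locates the complex singularities of $\Lambda$, and Section 7 derives the trinomial equation.

## 2. Laplace transforms, interpolation, and growth in a half-plane

We use the following results of Schoenberg [12]. A PF function $\Lambda$ is log-concave. The transform $M(z)=\int\Lambda(x)e^{zx}dx$ converges on a maximal strip $q_-<\operatorname{Re}z<q_+$, and
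$$1/M(z)=Ce^{-\gamma z^2+\delta z}\prod_\lambda(1-z/\lambda)e^{z/\lambda},\qquad \gamma\geq0,\quad\delta,\lambda\in\mathbb R,\quad\textstyle\sum\lambda^{-2}<\infty .$$
Each finite $q_\pm$ is a pole of $M$. We call the poles $\lambda\geq q_+$ *right poles*, and the others *left poles*. If $\Lambda$ vanishes near $-\infty$, then $\gamma=0$ and there are no left poles. Multiplying $\Lambda$ by $e^{bx}$ only translates $M$, and we do so freely, even when integrability is lost.

The product formula gives
$$(\log M)''(z)=2\gamma+\sum(z-\lambda)^{-2},\qquad \operatorname{Im}(\log M)'(z)=\Big(2\gamma+\sum|z-\lambda|^{-2}\Big)\operatorname{Im}z. \tag{2.1}$$
By Fourier inversion, $\Lambda$ is entire if $\gamma>0$, and is $C^N$ if there are at least $N+2$ poles, counted with multiplicity. In either case, shifting the line of integration to a non-pole $b>q_-$ gives
$$\Lambda(x)=\sum_{q_+\leq\lambda<b}P_\lambda(x)e^{-\lambda x}+\frac1{2\pi i}\int_{\operatorname{Re}z=b}M(z)e^{-zx}dz. \tag{2.2}$$
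Here $P_\lambda$ is a polynomial whose degree is one less than the order of the pole, and the integral is $O(e^{-bx})$.

We also use the two-constants theorem and the following classical facts [4, 5, 11].

* *Compactness.* Let $F_j$ be analytic on $(\mathbb C\setminus\mathbb R)\cup J$ and real on the open interval $J$, with $F_j'$ Pick. If $F_j$ converges pointwise on $J$, then it converges locally uniformly on this domain, and the Nevanlinna measures of $F_j'$ converge vaguely.
* *Lindelöf.* A bounded analytic function on $\mathbb H$ with a limit along a curve to $\infty$ has that limit non-tangentially.
* *Fabry.* If the non-zero coefficients of a power series have density zero, then its circle of convergence is a natural boundary.
* *Szegő.* If a power series with coefficients in $\{0,1\}$ continues across an arc of the unit circle, then its coefficients are eventually periodic.

**Lemma 2.1.** *For each $\nu\in(0,1]$ there is $\varepsilon(\nu)>0$ with the following property. If $K\geq1$ and $E\subset[-K,K]$ is a set of $m\geq\nu K$ integers, then there are reals $\beta_l$, $l\in E$, with*
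$$\sum|\beta_l|\leq\frac{(2K)^{m-1}}{(m-1)!}\leq e^{2K},\qquad\Big|1-\sum\beta_le^{l\xi}\Big|\leq e^{-K}\quad\text{for all complex }|\xi|\leq\varepsilon(\nu).$$

*Proof.* Let $\beta_l$ be the Lagrange weights for evaluation at $0$ from the nodes $E$. The $i$th weight has modulus at most $K^{m-1}/((i-1)!(m-i)!)$, which gives the first bound. If $e|\xi|\leq\nu$, the interpolation error for $l\mapsto e^{l\xi}$ is at most $(K|\xi|)^me^{K|\xi|}/m!\leq(e|\xi|/\nu)^{\nu K}e^{K|\xi|}$. ∎

**Lemma 2.2.** *Let $F$ be analytic on $\mathbb H$ with $0\leq\operatorname{Im}F'\leq C$. Then $F$ extends continuously to $\overline{\mathbb H}$, and the following hold.*

1. *The functions $F_T(u)=(F(Tu)-F(0))/T-uF'(iT)$, $T>0$, are equicontinuous on bounded subsets of $\overline{\mathbb H}$.*
2. *If $F'\to x_0\in\mathbb C$ along a curve to $\infty$, then $F(u)=x_0u+o(|u|)$ uniformly on $\overline{\mathbb H}$.*
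3. *If $\operatorname{Re}F(s)\leq N\log(2+|s|)$ on $\mathbb R$, then the same conclusion holds with $x_0=i\theta$ for some $\theta\geq0$.*
4. *If $\operatorname{Re}F(s)=\sigma_\pm s+o(|s|)$ as $s\to\pm\infty$, then $\sigma_+=\sigma_-$.*

*Proof.* We have $|F''(u)|\leq C'/\operatorname{Im}u$. Hence $F_T'(u)=O(1+|\log\operatorname{Im}u|)$ for bounded $u$, uniformly in $T$. This gives continuity and (1).

For (2), apply Lindelöf's theorem to $1/(F'+i)$. Then $F_T'\to0$ on $\mathbb H$, so $F_T\to0$ by (1).

For (3), note that $\operatorname{Re}F$ decreases along upward vertical lines. So $C'+N\log|u+i|-\operatorname{Re}F(u)$ is a positive harmonic function. By the Herglotz representation it is $\theta\operatorname{Im}u+o(|u|)$ non-tangentially. Hence $F'(iT)\to i\theta$, and (2) applies.

For (4), the boundedness of $F_T(1)$ shows that $F'(iT)$ is bounded as $T\to\infty$. So $F(Tu)/T$ has a subsequential limit $G$, with $\operatorname{Re}G(s)=\sigma_\pm s$ for $\pm s>0$. The function $G'(u)-\sigma_+-(\sigma_--\sigma_+)(\log u)/(\pi i)$ extends by reflection to $\mathbb C\setminus\{0\}$. Its imaginary part is $O(1+|\log|u||)$, so it is constant. Since $\operatorname{Im}G'$ is bounded, $\sigma_+=\sigma_-$. ∎

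## 3. Theorem A: Critical exponents for the trinomial kernels

The formula (3.1) below is due to Mellin [10]. Our use of Gauss's multiplication formula is in the spirit of the work of Karlin [7] and Simon [13] on total positivity of stable densities.

*Proof of Theorem A.* Put $y=\Omega_k(x)$ and $t=e^{-x}=(1-y^k)y^{1-k}$ on the set where $y>0$. For $s>0$ with $(k-1)s<\alpha$, integration by parts gives
$$\int\Omega_k(x)^\alpha e^{-sx}dx=\frac\alpha s\int_0^1y^{\alpha-1}t^s\,dy=\frac\alpha k\cdot\frac{\Gamma(s)\,\Gamma\big(\frac{\alpha-(k-1)s}k\big)}{\Gamma\big(\frac{s+\alpha+k}k\big)}. \tag{3.1}$$

Suppose $\alpha\in\mathbb N$ or $\alpha\geq p-1-k$. By Theorem 1.1 we may take $k\geq2$. By the multiplication formula, (3.1) is a positive multiple of
$$\frac{\Gamma(s)}{\Gamma(s+\alpha+k)}\cdot k^s\,\Gamma\Big(\frac{\alpha-(k-1)s}k\Big)\prod_{j=1}^{k-1}\Gamma\Big(\frac{s+\alpha+k+j}k\Big).$$
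Up to a positive constant, the first quotient is the transform of $\Omega_1^{\alpha+k-1}$, which is $\mathrm{TN}_p$ by Theorem 1.1. Likewise, $\Gamma(u+vs)$ is the transform of $\exp(-ux/v-e^{-x/v})$. This function is TP because the kernel $e^{xy}$ has positive minors.

By the basic composition formula [7], we therefore have $\Omega_k^\alpha=\Omega_1^{\alpha+k-1}*G$ with $G$ a TP function, and for $r\leq p$,
$$\det(\Omega_k^\alpha(x_i-y_j))=\int_{u_1<\dots<u_r}\det(\Omega_1^{\alpha+k-1}(x_i-u_j))\det(G(u_i-y_j))\,du .$$
The integrand is non-negative. It is positive when $u_1<x_1<u_2<\dots<u_r<x_r$, since the first matrix is then triangular. This proves (2) and the "if" part of (1).

It remains to prove (3). For small $t$ we have $y^\alpha=\sum c_nt^n$, where $c_n$ is the residue of (3.1) at $s=-n$:
$$(-1)^nc_n=\frac\alpha{k\,n!}\,\Gamma\Big(\frac{\alpha+(k-1)n}k\Big)\Big/\Gamma\Big(\frac{\alpha+k-n}k\Big).$$
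This is positive for $n\leq r-2$ and negative for $n=r-1$. By the Cauchy–Binet formula, as $a\to\infty$,
$$e^{a\binom r2}\det(\Omega_k(x_i-y_j+a)^\alpha)\to\prod_{n<r}(-1)^nc_n\prod_{i<j}(e^{-x_i}-e^{-x_j})(e^{y_j}-e^{y_i})<0 .\qquad∎$$

## 4. Large powers and a Pick function

In the rest of the paper, $\Lambda$ is a PF function and $\Lambda^\alpha$ is PF for all $\alpha$ in an unbounded set $\mathcal A\ni1$. We assume that **either $\mathcal A=\mathbb N$ or $\Lambda$ is one-sided**. The exponent $\alpha$ always lies in $\mathcal A$.

Let $M_\alpha$ and $\gamma_\alpha$ be the data of Section 2 for $\Lambda^\alpha$, and let $q_\pm$ be those for $\Lambda$. Write $\Lambda=e^{-V}$, and let $I$ be the interior of $\{\Lambda>0\}$. By Laplace's method,
$$\alpha^{-1}\log M_\alpha(\alpha s)\to V^*(s):=\sup_x(sx-V(x)),\qquad q_-<s<q_+ .$$
By compactness, this convergence is locally uniform on $(\mathbb C\setminus\mathbb R)\cup(q_-,q_+)$. Put
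$$\chi=(V^*)',\qquad h=\operatorname{Re}V^* .$$
Then $\chi$ is a Pick function. Its Nevanlinna measure $\mu$ is the vague limit of $\alpha^{-1}\sum\delta_{\lambda/\alpha}$, summed over the poles of $M_\alpha$.

If $\chi$ is constant, Legendre duality shows that $\Lambda$ is equivalent to $\mathbf 1_{x>0}$ or $e^{-|x|}$. **Assume from now on that $\chi$ is not constant.** Then $V'=\chi^{-1}$ is real-analytic on $I_0=\chi((q_-,q_+))$, and $V$ is affine on each component of $I\setminus I_0$.

Moreover, $\Lambda$ is $C^\infty$ on $I$. Otherwise every $\gamma_\alpha$ would vanish and the $M_\alpha$ would have boundedly many poles, so (2.1) would give $\chi'=0$.

Call the right (or left) side *thick* if $M_1$ has at least two distinct poles on it. If a side is not thick, then raising (2.2) to the power $\alpha$ shows that $M_\alpha$ has at most one distinct pole there. So on that side $\mu$ is at most one atom.

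**Lemma 4.1.** *If neither side is thick, then $\Lambda$ is equivalent to $e^{-x^2}$ or to some $x_+^D$.*

*Proof.* If $\gamma_1=0$, then $M_1$ is a rational function times an exponential, so $\Lambda$ is not smooth on $\mathbb R$. Thus $I\neq\mathbb R$, there is only one distinct pole, and $\Lambda$ is equivalent to $x_+^D$.

If $\gamma_1>0$, then $I=\mathbb R$ and $V'$ is meromorphic on $\mathbb C$. Since $\chi$ is rational and $V'\circ\chi=\mathrm{id}$, both are real Möbius maps. As $V'$ has no real pole, it is affine. ∎

After a reflection, we may now assume that the right side is thick.

**Lemma 4.2.** *After passing to an equivalent function, $q_+=0$ and $\Lambda$ has an asymptotic expansion $f(e^{-x})$ at $+\infty$, where $f$ is a real formal power series with $f(0)=1$ and $f'(0)<0$.*

*Proof.* Take $q_+=0$, and let $d$ be the next pole. By (2.2), $\Lambda=P_0+P_de^{-dx}+\cdots$.

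Let $m=\deg P_0$. The expansion of $\Lambda^\alpha$ begins $P_0^\alpha+\alpha P_0^{\alpha-1}P_de^{-dx}$. So $M_\alpha$ has poles of order at least $(\alpha-1)m$ at both $0$ and $d$, and $\mu(\{0\})\geq2m$. On the other hand, $V^*(s)=-m\log|s|+O(1)$ as $s\uparrow0$, so $\mu(\{0\})=m$. Hence $m=0$, and we scale so that $P_0=1$.

By log-concavity $\Lambda$ increases to $1$, so $P_d$ is eventually negative. Choose $b_\alpha\to\infty$ with $\alpha P_d(b_\alpha)e^{-db_\alpha}=-1$. Then $\Lambda(x+b_\alpha)^\alpha\to\exp(-e^{-dx})$. These functions are log-concave and at most $1$, so dominated convergence gives
$$e^{-zb_\alpha}M_\alpha(z)\to\Gamma(-z/d)/d\qquad(z<0).$$
By compactness, the poles of $M_\alpha$ in any bounded interval are eventually simple and approach $d\mathbb Z$. They also lie in the discrete additive semigroup generated by the right poles of $M_1$. So they eventually lie in $d\mathbb Z$.

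Thus for each $b$, some $\Lambda^\alpha$ is a polynomial in $e^{-dx}$ up to $O(e^{-bx})$. Taking $\alpha$th roots, so is $\Lambda$. Finally, rescale so that $d=1$. ∎

Write $f^\alpha=\sum c_n(\alpha)t^n$ and $S_\alpha=\{n:c_n(\alpha)\neq0\}$. Note that $c_n(\alpha)$ is a polynomial in $\alpha$ of degree exactly $n$. The right poles of $M_\alpha$ are the $n\in S_\alpha$. They are simple, with residues $-c_n(\alpha)$.

We record some estimates. For $\operatorname{Re}z\geq0$, the left poles and $\gamma_\alpha$ contribute $O(1/\alpha)$ to $2\gamma_\alpha+\sum|z-\lambda|^{-2}$. This follows by comparison with $z=\alpha s_0$ for a fixed $s_0\in(q_-,0)$. Since the right poles are distinct integers, (2.1) gives, for each fixed $T$,
$$|(\log M_\alpha)''(z)|+\operatorname{Im}(\log M_\alpha)'(z)\leq C\qquad(\operatorname{Re}z\geq0,\ 1\leq\operatorname{Im}z\leq T\alpha). \tag{4.1}$$
The product formula similarly gives, for $n\in S_\alpha$, half-integers $b>0$ and real $y$,
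$$|M_\alpha(n+i)|\leq|c_n(\alpha)|\leq C|M_\alpha(n+i)|,\qquad|M_\alpha(b+iy)|\leq C|M_\alpha(b+i)|. \tag{4.2}$$
By (4.1), $\log|M_\alpha|$ is uniformly Lipschitz along vertical lines in that region. So $h$ extends continuously to $(0,\infty)$, and
$$\log|M_\alpha(z)|=\alpha h(z/\alpha)+o(\alpha)\quad(|\operatorname{Im}z|\geq1),\qquad\log|c_n(\alpha)|\leq\alpha h(n/\alpha)+o(\alpha), \tag{4.3}$$
uniformly for $z/\alpha$ and $n/\alpha$ in compact subsets of the open right half-plane.

If $\gamma_1=0$ and the left side is not thick, we also have
$$\log|c_n(1)|\leq Cn-n\sum_{\lambda\in S_1,\ 0<\lambda<n/2}1/\lambda . \tag{4.4}$$
To see this, consider the factors $|1-n/\lambda|e^{n/\lambda}$ with $\lambda\neq n$. They are at least $e^{n/\lambda}$ for $\lambda<n/2$, at least $|\lambda-n|/(2n)$ for $n/2\leq\lambda\leq2n$, and at least $e^{-n^2/\lambda^2}$ for $\lambda>2n$.

**Lemma 4.3.** *The series $f$ has positive radius of convergence, and $\Lambda(x)=f(e^{-x})$ for large $x$.*

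*Proof.* If $\Lambda$ is one-sided, convergence follows from (4.4). If $\mathcal A=\mathbb N$, then (4.3) gives $|c_n(\alpha)|\leq C^n$ for $\alpha=n,\dots,2n$. Lagrange interpolation at these nodes gives $|c_n(1)|\leq C^n(4n)^n/n!$, so again $f$ converges.

Apply (2.2) to $\Lambda^\alpha$ with $b=\lfloor\alpha\rfloor+\frac12$ and $t=e^{-x}$. Since $0,1\in S_\alpha$, we have $|M_\alpha(b+iy)|\leq C^\alpha/(1+y^2/b^2)$. Hence
$$\Lambda(x)^\alpha=\sum_{n<b}c_n(\alpha)t^n+O(C^\alpha t^b).$$
By Cauchy's estimates, $f(t)^\alpha$ satisfies the same relation for small $t$. For large $x$, both $\Lambda(x)$ and $f(t)$ exceed $\frac12$, while their $\alpha$th powers differ by $O(4^{-\alpha})$. So they are equal. ∎

## 5. Theorem C: Rigidity of the density of poles

The next result turns the integrality of the poles into a constraint on $\chi$.

**Proposition 5.1.** *If $\chi$ continues analytically from $\mathbb H$ across an open real interval $J$, then $\operatorname{Im}\chi$ is constant on $J$.*

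*Proof.* It suffices to treat a subinterval. The density of $\mu$ on $J$ is $\operatorname{Im}\chi/\pi$, and it vanishes off the thick sides. By symmetry we may assume $J\subset(0,\infty)$. Fix $s_0\in J$ with $\chi'(s_0)\neq0$.

*Step 1: An exponentially accurate approximation.* Let $s_1\in(q_-,0)\cup\mathbb H\cup J$ satisfy $\chi'(s_1)\neq0$. Put
$$Y_\alpha(s)=\int\exp\big(\alpha[V^*(u)+(s-u)\chi(u)]\big)\chi'(u)\,du,$$
taken over a short fixed segment through $s_1$, in the direction of steepest descent for $s=s_1$. The phase has a simple saddle at $u=s$. So on a small disc about $s_1$,
$$Y_\alpha(s)=e^{\alpha V^*(s)}(2\pi\chi'(s)/\alpha)^{1/2}(1+O(1/\alpha)).$$
Up to an exponentially small relative error, only an arbitrarily small neighbourhood of the saddle contributes. Hence, where two such discs overlap, the two integrals agree up to sign and an exponentially small relative error.

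If $s_1\in(q_-,0)$, the substitution $x=\chi(u)$ shows that $M_\alpha(\alpha s)/Y_\alpha(s)-1$ is exponentially small near $s_1$. Join such a point to $s_0$ by a path in $\mathbb H$ avoiding the zeros of $\chi'$. Cover the path by a finite chain of discs, with compatible signs.

On compact subsets of each disc intersected with $\mathbb H$, the function $M_\alpha(\alpha s)/Y_\alpha(s)-1$ is bounded by $e^{o(\alpha)}$. By the two-constants theorem, exponential smallness therefore passes along the chain. So it holds on compact subsets of $\Delta\cap\mathbb H$, where $\Delta$ is the disc about $s_0$.

*Step 2: Approaching the axis.* By (4.1), the second derivative of $\log(M_\alpha(z)/Y_\alpha(z/\alpha))$ is bounded for $\operatorname{Im}z\geq1$ and $z/\alpha$ in a smaller disc. It is exponentially small on the top arc of that disc. The harmonic measure of this arc, seen from a point $z$ near the centre, is at least $c(\operatorname{Im}z-1)/\alpha$. So for $z/\alpha$ near $s_0$ and $\operatorname{Im}z\geq1$,
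$$\Big|\frac{d^2}{dz^2}\log\frac{M_\alpha(z)}{Y_\alpha(z/\alpha)}\Big|\leq Ce^{-c\operatorname{Im}z}. \tag{5.1}$$

Fix a real $s$ near $s_0$. Along a subsequence, the sets $S_\alpha-\lfloor\alpha s\rfloor$ converge pointwise to some $S\subset\mathbb Z$. Put $g(w)=\sum_{\lambda\in S}(w-\lambda)^{-2}$. Passing to the limit in (5.1), and in its integral along vertical lines, gives
$$|g(w)|\leq Ce^{-c|\operatorname{Im}w|}\quad(|\operatorname{Im}w|\geq1),\qquad\sum_{\lambda\in S}\frac y{\lambda^2+y^2}=\operatorname{Im}\chi(s)+O(e^{-cy}). \tag{5.2}$$

*Step 3: Periodicity.* For $\operatorname{Im}\xi>0$ and $|\operatorname{Re}\xi|<c$, the residue theorem gives
$$i\xi\sum_{\lambda\in S,\ \lambda\geq0}e^{i\xi\lambda}=-\frac1{2\pi i}\int_{\operatorname{Re}w=-1/2}g(w)e^{i\xi w}dw .$$
The right side is analytic for $|\operatorname{Re}\xi|<c$. By Szegő's theorem, $S$ is eventually periodic at $+\infty$, and likewise at $-\infty$. Letting $y\to\infty$ in (5.2) shows that $\operatorname{Im}\chi(s)/\pi$ is rational. This holds for all real $s$ near $s_0$, so $\operatorname{Im}\chi$ is constant. ∎

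Put $R(t)=tf'(t)/f(t)$, so that $V'(x)=R(e^{-x})$ for large $x$.

**Proposition 5.2.** *Suppose $R$ is meromorphic on $|t|<r\leq\infty$. Then $W(x)=R(e^{-x})$ maps $\Pi=\{\operatorname{Re}x>-\log r,\ 0<\operatorname{Im}x<\pi\}$ into $\mathbb H$, and $\chi(W(x))=x$ on $\Pi$.*

*Proof.* Since $R'(0)<0$, both claims hold for large $\operatorname{Re}x$. So they hold on the corresponding component $U$ of $\Pi\cap W^{-1}(\mathbb H)$.

Suppose $U\neq\Pi$. By the open mapping theorem, $\partial U\cap\Pi$ has no isolated points. So it contains a point where $W$ is real and finite and $W'\neq0$. The local inverse of $W$ continues $\chi$ across a real interval. By Proposition 5.1, $W$ is real on a horizontal segment at some height $\varphi\in(0,\pi)$. Then $R(te^{-i\varphi})$ is real for real $t$, which contradicts $R'(0)<0$. ∎

**Proposition 5.3.**

1. *If $R$ is meromorphic on $\mathbb C$, then $\Lambda$ is equivalent to $\exp(-e^{-x})$, $(1+e^{-x})^{-\beta}$ or $\Omega_1^D$.*
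2. *Otherwise, every $\gamma_\alpha$ vanishes and the left side is thick.*

*Proof.* (1) By Proposition 5.2, $-R$ is a meromorphic Pick function that is injective on $\mathbb H$. So it has only one pole, where a linear term counts as a pole at $\infty$. Hence $f=e^{-ct}$ with $c>0$, or $f=(1-t/t_1)^m$ with $m/t_1>0$.

We have $\Lambda=f(e^{-x})$ on $I_0$. Since $R'$ has no zeros and $V$ is smooth on $I$, the function $V$ cannot become affine, so $I_0=I$. As $\Lambda$ is continuous, this determines it. If $m>0$, then $m\in\mathbb N$ by Theorem 1.1.

(2) If $\gamma_\alpha>0$, then $\Lambda^\alpha$ is entire and $2\pi i$-periodic. Then $f^\alpha$ is entire and $R$ is meromorphic. So every $\gamma_\alpha=0$. Also, the radius of convergence $r$ of $f$ is finite.

Suppose the left side is not thick. By (4.4), $\sum_{0<\lambda\in S_1}1/\lambda<\infty$. By Fabry's theorem, $W$ does not continue across any part of the vertical side of $\Pi$.

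Now $W$ is conformal on $\Pi$. If $W(\Pi)=\mathbb H$, then Schwarz reflection gives such a continuation. Otherwise $\partial W(\Pi)\cap\mathbb H$ is non-empty and has no isolated points. Since $W$ takes values in $\mathbb R\cup\{\infty\}$ on the horizontal sides, $\chi$ maps this set into the closed vertical side. Choose a point of it where $\chi'\neq0$ and whose image is not a corner. The local inverse of $\chi$ there continues $W$, a contradiction. ∎

*Proof of Theorem C.* A one-sided PF function has poles on only one side, so case (2) of Proposition 5.3 cannot occur. The theorem follows from case (1), Lemma 4.1, and the case of constant $\chi$. ∎

## 6. The two-sided case: Locating the singularities

We apply Proposition 5.3 to $\Lambda$ and to its reflection. For Theorem B it then remains to treat the following case:

* $\mathcal A=\mathbb N$, both sides are thick, and every $\gamma_\alpha=0$;
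* neither $R$ nor its left analogue is meromorphic on $\mathbb C$.

Here $V$ is not affine near $\pm\infty$, so $I_0=\mathbb R$ and $\Lambda$ is real-analytic. With $q=-q_->0$ and some $d>0$,
$$\Lambda(x)=f(e^{-x})\quad(\operatorname{Re}x>\sigma_+),\qquad\Lambda(x)=e^{qx}\tilde f(e^{dx})\quad(\operatorname{Re}x<\sigma_-),$$
where $\sigma_\pm\in\mathbb R$ are the abscissae of convergence. Translate so that $\sigma_+=0$. The poles on each side lie in a lattice, so $\operatorname{Im}\chi$ is bounded by (2.1), and Lemma 2.2 applies to $V^*$. Every statement below about the right side has a mirror image.

Call $i\varphi$ *regular* if $f(e^{-x})$ continues analytically to it, and *singular* otherwise. The point $0$ is regular, and some point of $i(0,\pi]$ is singular.

For $a>0$ and $\operatorname{Re}z>-\alpha q$, $z\notin\mathbb Z$, periodicity gives
$$M_\alpha(z)=\int_{-\infty}^a\Lambda^\alpha e^{zx}dx+\frac1{1-e^{2\pi iz}}\int_a^{a+2\pi i}\Lambda^\alpha e^{zx}dx,\qquad c_n(\alpha)=\frac1{2\pi i}\int_a^{a+2\pi i}\Lambda^\alpha e^{nx}dx. \tag{6.1}$$

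By Proposition 5.2, $\partial_\varphi\log|\Lambda(a+i\varphi)|=\operatorname{Im}V'>0$ for $0<\varphi<\pi$. In particular $|\Lambda|\geq\Lambda(0)>0$ on $\operatorname{Re}x>0$. If $f$ is bounded on the unit disc, then $\log|f|$ is the Poisson integral of an even function $L(\varphi)$ that is non-decreasing on $[0,\pi]$. We take $L$ continuous at $0$ and $\pi$. In fact $L$ is strictly increasing. Otherwise reflection would continue $\chi$ across an interval with vertical image, contrary to Proposition 5.1.

**Lemma 6.1.** *Suppose $f$ is unbounded and $\varphi=\pi$, or $f$ is bounded and $L$ jumps at $\varphi\in(0,\pi)$. Then $V^*(u)=i\varphi u+o(|u|)$.*

*Proof.* In the first case, $V'(a+i\pi)$ is real, monotone and unbounded as $a\downarrow0$. In the second, $\operatorname{Im}V'(a+i\varphi)\to\infty$. Either way, $V'\to\infty$ along a curve in $\Pi$ ending at $i\varphi$. Apply Lemma 2.2(2) to the image of this curve. ∎

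The next lemma transfers information from large powers back to $\Lambda$ itself.

**Lemma 6.2.** *Let $f$ be bounded, and let $L$ be continuous at $\varphi\in[0,\pi]$. Then $i\varphi$ is regular if either of the following holds.*

(a) *There are $c,\delta>0$ and arbitrarily large $s$ such that $|c_n(\alpha)|\leq e^{\alpha(L(\varphi)-c)}$ whenever $s\leq n/\alpha\leq(1+\delta)s$ and $\alpha\geq\alpha_0(s)$.*

(b) *$V^*(u)=i\theta u+o(|u|)$ with $\theta>\varphi$.*

*Proof.* For $a>0$, the $j$th Taylor coefficient of $\zeta\mapsto\Lambda(i\varphi+a-a\zeta)^\alpha$ is
$$B_j(\alpha)=\sum_nc_n(\alpha)e^{-in\varphi}w_j(n),\qquad w_j(z)=e^{-az}(az)^j/j! .$$
We claim that there are $c',m>0$, $\delta'\in(0,1]$ and arbitrarily small $a$ such that
$$|B_j(\alpha)|\leq e^{\alpha(L(\varphi)-c')}\quad\text{whenever }m\leq j/\alpha\leq(1+\delta')m\text{ and $j$ is large.} \tag{6.2}$$

We have $|c_n(\alpha)|\leq e^{\alpha L(\pi)}$ and $w_j(vj/a)\leq e^{-j(v-1-\log v)}$. So the terms with $|an/j-1|>\delta_1$ contribute at most $e^{\alpha L(\pi)-c_1j}$ for large $j$, where $c_1>0$ depends only on $\delta_1$. This is negligible in (6.2) once $m$ is large. It remains to bound the central terms.

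Under (a), assume $\delta\leq1$. Take $\delta'=\delta_1=\delta/8$ and $a=m/((1+\delta/2)s)$. All central terms then have $s\leq n/\alpha\leq(1+\delta)s$, and (6.2) follows.

Under (b), take $\delta'=1$ and $\delta_1=\frac12$, and fix $\varphi'\in(\varphi,\theta)$. By (6.1) and (4.3), $h\leq L(\pi)$ on $(0,\infty)$. The Phragmén–Lindelöf principle then gives $h(u)+\varphi'\operatorname{Im}u\leq C_0$ for $0\leq\arg u\leq\pi/4$. Choose $y_0>0$ with $C_0-(\varphi'-\varphi)y_0\leq L(\varphi)-3$.

Write the central terms as a contour integral of $M_\alpha(z)e^{-iz\varphi}w_j(z)$ around a rectangle. Its horizontal sides are $\operatorname{Im}z=\pm y_0\alpha$, and its vertical sides lie at half-integers next to $j/(2a)$ and $3j/(2a)$. For small $a$, we have $|w_j(z)|\leq e^\alpha w_j(\operatorname{Re}z)$ on the rectangle. By (4.2) and (4.3), the horizontal sides contribute at most $e^{\alpha(L(\varphi)-2+o(1))}$. The vertical sides contribute at most $e^{\alpha(C_0+1+o(1))-c_1j}$. So (6.2) holds for large $m$.

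Now put $g(\zeta)=\Lambda(i\varphi+a-a\zeta)/\Lambda(i\varphi+a)=e^{\xi(\zeta)}$, with $\xi(0)=0$. As $a\to0$, $\operatorname{Re}\xi\to0$ uniformly on the unit disc, by the continuity of $L$ at $\varphi$. So $\xi\to0$ locally uniformly.

For large $j$, let $A=\lceil j/((1+\delta')m)\rceil$. Apply Lemma 2.1 with $K=2A$ and the nodes $\alpha-1$, for $A\leq\alpha\leq(1+\kappa)A$. Here $\kappa\in(0,\delta'/2)$ is fixed so small that the weights satisfy $\sum|\beta_\alpha|\leq e^{c'A/4}$ for large $A$. Put $r=e^{-1/((1+\delta')m)}$. Choose $a$ in (6.2) so small that $|\xi|\leq\varepsilon(\kappa/2)$ on $|\zeta|\leq r$ and $\log|\Lambda(i\varphi+a)|\geq L(\varphi)-c'/2$. Then
$$\Big|g-\sum\beta_\alpha g^\alpha\Big|\leq Ce^{-2A}\qquad(|\zeta|\leq r).$$
By (6.2) and Cauchy's estimate, the $j$th coefficient of $g$ has modulus at most $e^{-c'A/4}+Ce^{-A}$. So $g$ is analytic at $\zeta=1$. ∎

**Lemma 6.3.** *We have $\sigma_-=0$, and $V^*(u)=i\theta u+o(|u|)$ for some $0\leq\theta\leq\min(\pi,\pi/d)$.*

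*Proof.* Suppose Lemma 6.1 does not apply on the right. Then $f$ is bounded, $L$ is continuous, and $h\leq L(\pi)$ on $(0,\infty)$. We claim that $h(s)=o(s)$ as $s\to+\infty$.

If not, then $h(T)\leq-cT$ for arbitrarily large $T$. By Lemma 2.2(1), there is a fixed $\delta>0$ such that $h\leq-cT/2$ on $[T,(1+\delta)T]$ or on $[(1-\delta)T,T]$, according to the sign of $\operatorname{Re}\chi(iT)$. By (4.3) and Lemma 6.2(a), every point is then regular, which is false.

So in all cases $h(s)=\sigma_+s+o(s)$ at $+\infty$, and by symmetry $h(s)=\sigma_-s+o(|s|)$ at $-\infty$. Lemma 2.2(4) gives $\sigma_-=0$.

If Lemma 6.1 applies on some side, it gives the asymptotic formula. Otherwise $h$ is bounded above on $\mathbb R$, and Lemma 2.2(3) gives it. Finally, $\theta/\pi$ is the mean density of $\mu$ at $\pm\infty$, so it is at most $1$ and at most $1/d$. ∎

**Proposition 6.4.** *After possibly reflecting $\Lambda$ and renormalizing, the following hold: $0<\theta<\pi$; $f$ is bounded; $i\theta$ is the only singular point in $i[0,\pi]$; and $\Lambda$ is analytic on $|\operatorname{Im}x|<\theta$.*

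*Proof.* *Step 1: Points below $i\theta$.* Suppose $f$ is bounded. By Lemma 6.1, $L$ is continuous on $[0,\pi]\setminus\{\theta\}$. By Lemma 6.2(b), $\Lambda$ is then analytic on $|\operatorname{Im}x|<\theta$. The same conclusion holds if $\tilde f$ is bounded.

Next we exclude $\theta=\pi=\pi/d$. If $f$ and $\tilde f$ are both unbounded, then $V'$ maps the two halves of the line $\operatorname{Im}x=\pi$ onto $(0,\infty)$ and $(-\infty,-q)$. So $\mu$ has density $1$ on both, and $\chi(s)=\log((s+q)/(-s))+\text{const}$. Then $R$ is a Möbius map.

If one of $f,\tilde f$ is bounded, then $V'$ is $2\pi i$-periodic and analytic off $i\pi+2\pi i\mathbb Z$. Near $i\pi$, its imaginary part has the sign of $\pi-\operatorname{Im}x$, so the singularity is at most a simple pole. In both cases $R$ is meromorphic on $\mathbb C$, contrary to assumption.

So after a reflection, $\theta<\pi$, and $f$ is bounded by Lemma 6.1. Let $i\psi$ be the highest singular point in $i(0,\pi]$. It remains to rule out $\psi>\theta$, so assume this. Multiply $\Lambda$ by a constant so that $L(\psi)=0$.

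*Step 2: Continuity at $i\psi$.* For $x\in\Pi$ and $u=V'(x)$, we have
$$V(x)=ux-V^*(u)=u(x-i\theta)+o(|u|)\quad\text{as }u\to\infty .$$
So $|V'|\leq C(1+|V|)$ in $\Pi$ near $i\psi$. By Gronwall's inequality, $V$ is Lipschitz there. Thus $\Lambda$ is continuous at $i\psi$ from the right, with a value of modulus $1$.

*Step 3: A contour.* Choose constants in the following order.

* Fix $\varphi_0\in(\theta,\psi)$, and put $\nu=1-\theta/\varphi_0$ and $\varepsilon=\varepsilon(\nu/4)$.
* Choose $Q\in\mathbb N$ with $|\arg\Lambda(i\psi)^Q|<\varepsilon/4$.
* Choose $0<\eta\leq(\psi-\varphi_0)/2$ such that $\Lambda^Q=e^\xi$ with $|\xi|\leq\varepsilon/2$ whenever $\operatorname{Re}x\geq0$ and $|x-i\psi|\leq2\eta$.
* Put $c=-L(\psi-\eta)/2>0$, $\ y_0=c/\pi$, $\ \delta=\eta y_0/2$, $\ \kappa=\min(\delta/8,1/4)$ and $\tau=\kappa/(2Q)$.

For large $s$, put $a=\tau/(4s)$. We deform $[a,a+2\pi i]$ into a path $\Gamma_0\cup\Gamma_1$ such that, for all $s'\in[s/2,2s]$:

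* on $\Gamma_0$, we have $|\Lambda e^{s'x}|\leq e^\tau$, $\ \operatorname{Im}x\geq\psi-\eta$, and $\Lambda^Q=e^\xi$ with $|\xi|\leq\varepsilon$;
* on $\Gamma_1$, and also on $(-\infty,a]$, we have $|\Lambda e^{s'x}|\leq e^{-c}$.

The path is symmetric about $\operatorname{Im}x=\pi$. If $\psi=\pi$, it is the original segment. Otherwise fix a small $\eta'\in(0,\eta)$ with $L(\psi+\eta')<\tau/4$. The lower half of the path rises to $a+i(\psi+\eta')$, moves left to $\operatorname{Re}x=-b$, and then rises to $-b+i\pi$. Here $b>0$ is small and independent of $s$, which is possible because the points above $i\psi$ are regular.

Let $\Gamma_1$ consist of the piece below height $\psi-\eta$, the piece on $\operatorname{Re}x=-b$, and their mirror images. Let $\Gamma_0$ be the rest. The stated bounds then hold for large $s$.

*Step 4: $h$ is often negative.* Using this path in (6.1) gives $h(s'+iy_0)\leq\tau-(\psi-\eta)y_0$. So wherever $h(s')\geq-\delta$, we have
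$$h(s')-h(s'+iy_0)\geq\varphi_0y_0 .$$
This difference is non-negative everywhere. Its integral over $[s_1,s_2]\subset[s/2,2s]$ is
$$\int_0^{y_0}\operatorname{Im}\big(V^*(s_2+iy)-V^*(s_1+iy)\big)dy=\theta y_0(s_2-s_1)+o(s).$$
Hence, as $s\to\infty$, the open set $\{h<-\delta\}$ fills a proportion at least $\nu-o(1)$ of every subinterval of $[s/2,2s]$ of length at least $\kappa s/2$.

*Step 5: Interpolation in the exponent.* Fix a large $s$. Let $\alpha$ be large, let $s\leq n/\alpha\leq2s$, and put $K=\lfloor\kappa\alpha/Q\rfloor$. By Step 4, at least $\nu K/4$ integers $l\in[0,K]$ satisfy $h(n/(\alpha+Ql))<-\delta$. For these, (4.3) gives $|c_n(\alpha+Ql)|\leq e^{-\delta\alpha/2}$. Apply Lemma 2.1 to these $l$, and write
$$c_n(\alpha)=\sum\beta_l\,c_n(\alpha+Ql)+\frac1{2\pi i}\int_{\Gamma_0\cup\Gamma_1}\Lambda^\alpha e^{nx}\Big(1-\sum\beta_l\Lambda^{Ql}\Big)dx .$$
The sum, $\Gamma_0$ and $\Gamma_1$ contribute $O(e^{2K-\delta\alpha/2})$, $O(e^{\tau\alpha-K})$ and $O(e^{2K-c\alpha})$ respectively. So $c_n(\alpha)=O(e^{-\tau\alpha})$. Since $\tau$ does not depend on $s$, Lemma 6.2(a) shows that $i\psi$ is regular, a contradiction. ∎

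## 7. Theorem B: Recovering the trinomial

We continue in the setting of Proposition 6.4.

**Lemma 7.1.** *We have $\theta=\pi(1-1/k)$ for an integer $k\geq2$. For each $\alpha\in\mathbb N$ there is an integer $m_\alpha$ such that $c_n(\alpha)=0$ for all large $n\equiv m_\alpha\pmod k$.*

*Proof.* Fix $\alpha$, and call $n$ *missing* if $c_n(\alpha)=0$. Since $|f|$ is bounded below, the singularities of $f^\alpha$ on the unit circle are exactly $e^{\pm i\theta}$.

*Step 1: Size and density of the coefficients.* We first note that $\max_{\operatorname{Re}x=-a}|\Lambda|\leq a^{-N}$ for some $N$ and all small $a>0$. This is clear if $\tilde f$ is bounded. Otherwise $\theta=\pi/d$ by Lemma 6.1, and the maximum is attained at $i\theta-a$. Now $\operatorname{Im}V'\geq0$ on $0<\operatorname{Im}x<\theta$, and $V'$ is real on $i\theta+(-\infty,0)$. The Herglotz representation gives $|V'(i\theta-a)|\leq C/a$, and the bound follows.

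Use (6.1) and its mirror image with $a=1/|z|$. They show that $M_\alpha$ is polynomially bounded on $\operatorname{Im}z=1$. By Lemma 2.2(3), $\log M_\alpha(z+i)=i\theta_\alpha z+o(|z|)$ for some $\theta_\alpha$. Taking real parts and using (4.2),
$$|c_n(\alpha)|\geq e^{-o(n)}\qquad(n\in S_\alpha). \tag{7.1}$$
Taking imaginary parts and using (2.1), $S_\alpha$ has density $\theta_\alpha/\pi$. By Fourier inversion $\Lambda^\alpha$ is analytic on $|\operatorname{Im}x|<\theta_\alpha$, so $\theta_\alpha\leq\theta$. Thus the missing integers have density at least $1-\theta/\pi$.

*Step 2: A dichotomy.* Let $0<\nu\leq1/8$, and let $Q\in\mathbb N$ satisfy $|\arg e^{iQ\theta}|\leq\varepsilon(\nu)/2$. We claim that in each residue class modulo $Q$, either all large integers are missing, or the missing ones have relative upper density at most $4\nu$.

Compute $c_n(\alpha)$ along $[-b,-b+2\pi i]$, with small detours to the right of $i\theta$ and $i(2\pi-\theta)$. For a fixed small $b>0$, we can arrange that $e^{Qx}=e^\xi$ with $|\xi|\leq\varepsilon(\nu)$ on the detours. We can also keep them in $\operatorname{Re}x\leq\tau$, for any $\tau>0$. Choose $\kappa\in(0,\frac12]$ with $(2+bQ)\kappa\leq bQ/2$, and put $\tau=\kappa/(2Q)$.

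Index a class by $n=Qj+r$, and put $K=\lfloor\kappa j\rfloor$. Suppose at least $\nu K$ of the integers $n+Ql$, $|l|\leq K$, are missing. Apply Lemma 2.1 to these $l$. Then
$$c_n(\alpha)=\frac1{2\pi i}\int\Lambda^\alpha e^{nx}\Big(1-\sum\beta_le^{lQx}\Big)dx=O\big(e^{\tau n-K}+e^{-bn+(2+bQ)K}\big).$$
This is exponentially small in $n$. So by (7.1), $n$ is itself missing if it is large.

If the relative upper density exceeds $4\nu$, then for some arbitrarily large $J$ the interval $[(1-\kappa/3)J,J]$ contains at least $4\nu\kappa J/3$ missing indices $j$. By the previous paragraph, every index in $[J,(1+\kappa/3)J]$ is missing. So $(1+\kappa/3)J$ has the same property as $J$. Iterating proves the claim.

*Step 3: Conclusion.* Take $4\nu<1-\theta/\pi$. By Steps 1 and 2, some class $r$ modulo some $Q$ is eventually missing. Then $\sum_{\omega^Q=1}\omega^{-r}f(\omega t)^\alpha$ is a polynomial, so the singularity of $f^\alpha$ at $e^{-i\theta}$ must cancel. Hence $\omega_0=e^{2i\theta}$ is a $Q$th root of unity, of some order $k\geq2$, and
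$$f(t)^\alpha+\omega_0^{-r}f(\omega_0t)^\alpha\quad\text{is analytic at }e^{-i\theta}.$$
This condition can hold for only one $r$ modulo $k$.

We may now take $Q=2k$ for every $\nu$. So the missing integers have density zero outside the eventually missing classes modulo $2k$, and these lie in a single class modulo $k$. On the other hand, the missing integers have density at least $1-\theta/\pi$, which is a positive multiple of $1/k$. Hence $1-\theta/\pi=1/k$, and the whole class modulo $k$ is eventually missing. ∎

*Proof of Theorem B.* The listed functions have TN integer powers, by Theorems 1.1 and A and the discussion in Section 1.3. For the possible values of $\mathbf 1_{x>0}$ at its jump, see [8]. For the converse, only the case of Proposition 6.4 remains.

*Step 1: $f$ is algebraic.* By Lemma 7.1,
$$N_\alpha(t):=\sum_{\omega^k=1}\omega^{-m_\alpha}f(\omega t)^\alpha=k\sum_{n\equiv m_\alpha}c_n(\alpha)t^n$$
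is a polynomial. It is non-constant for large $\alpha$, since then $c_1(\alpha),\dots,c_k(\alpha)\neq0$.

By Proposition 6.4, $f$ continues to the sector $|\arg t|<\pi-\pi/k$, where $f(t)\sim Ct^{-q}$ at infinity. If $|\arg t-\pi|<\pi/k$, then $\omega t$ lies in that sector for every $k$th root of unity $\omega\neq1$. So the identity for $N_1$ continues $f$ along the negative axis, and $f^\alpha=N_\alpha+o(1)$ as $t\to-\infty$.

It follows that $D:=\deg N_1\geq1$ and $\deg N_\alpha=\alpha D$. Hence $m_\alpha\equiv\alpha D\pmod k$. Thus all power sums of the $k$ functions $\omega^{-D}f(\omega t)$ are polynomials. By Newton's identities, these functions are the roots $y$ of a monic polynomial over $\mathbb C[t]$.

At $t=0$, every root is analytic and non-zero. At $t=\infty$, one root has order $t^D$ and the others have order $t^{-q}$. So on every branch, $ty'/y$ tends to $0$, $D$ or $-q$ as $t\to0$ or $\infty$. The product of the roots is a non-zero polynomial, so
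$$b:=\frac{D-(k-1)q}k\geq0 .$$

*Step 2: Computing $\chi$.* By analytic continuation, $t=e^{-\chi(s)}$ and $y=e^{V^*(s)-s\chi(s)}$ satisfy the same polynomial equation for all $s\in\mathbb H$, and $ty'/y=s$. So $e^{-\chi}$ is algebraic, and $\chi$ continues across $\mathbb R$ off a finite set. By Proposition 5.1, the density of $\mu$ is a step function.

At a jump of this density, $t$ tends to $0$ or $\infty$. So jumps occur only at $0$, $D$ and $-q$. The density is $1$ just to the right of $0$, because $\chi(s)+\log(-s)$ is bounded near $0$. By Lemma 6.3 it is $1-1/k$ near $\pm\infty$, and $\chi\to i\theta$ at infinity. Therefore
$$\chi(s)=-\log(-s)+\tfrac1k\log(D-s)+\big(1-\tfrac1k\big)\log(s+q),\qquad\chi'(s)=\frac{bs+Dq}{s(s-D)(s+q)}. \tag{7.2}$$

*Step 3: $b=0$.* Suppose $b>0$, and put $s_c=-Dq/b<-q$. On $(-\infty,-q)$ we have $\operatorname{Im}\chi=\theta$. The real part of $\chi$ increases from $0$ on $(-\infty,s_c)$, and then decreases to $-\infty$.

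So for some $s'\in(s_c,-q)$, the function $\chi$ maps $[s',-q)$ onto $i\theta+(-\infty,0]$, with $\chi'<0$. It maps nearby points of $\mathbb H$ just below this ray. Its inverse therefore continues $V'$ analytically to $i\theta$, contradicting Proposition 6.4. Hence $q=D/(k-1)$.

*Step 4: The trinomial.* For $-q<s<0$, define $y\in(0,1)$ by $y^k=(k-1)(s+q)/(D-s)$, and put $x=\chi(s)$. By (7.2), $e^{-x}$ is a constant multiple of $(1-y^k)y^{1-k}$. Integrating $dV=s\chi'(s)\,ds$ shows that $\Lambda(x)$ is a constant multiple of $y^D$. So $\Lambda$ is equivalent to $\Omega_k^D$. ∎

**Remark 7.2.** One power is not enough in Theorem B or C. Let $\Lambda(x)=t(1-t)^7(1+t)$ for $t=e^{-x}<1$, and let $\Lambda$ vanish otherwise.

The polynomial $(1-t)^7(1+t)$ lacks the term $t^4$, so it has $8$ terms and a zero of order $7$ at $t=1$. Its square lacks $t^6$ and $t^{10}$, so it has $15$ terms and a zero of order $14$. Hence the Laplace transforms of $\Lambda$ and $\Lambda^2$ are reciprocals of real-rooted polynomials, and both functions are PF by [12]. Yet the rates $1,2,3,4,6,7,8,9$ of $\Lambda$ do not form an arithmetic progression.

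**Remark 7.3.** Apart from $e^{-|x|}$ and $\mathbf 1_{x>0}$, each function in Theorem B satisfies $V''=P(V')$ for a real-rooted polynomial $P$ of degree at most $3$. Equations of this form also govern the exponential families with cubic variance, classified by Letac and Mora [9].

In the two-sided case, consecutive exponents were used in Lemmas 4.3 and 6.2 and in Proposition 6.4. We leave open whether they are needed.

**Question 7.4.** Does Theorem B hold for two-sided $\Lambda$ if $\Lambda^\alpha$ is only assumed to be PF for an unbounded set of $\alpha$?
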